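\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\bg}{\mathbf g}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\title[Sharp bounds for Laguerre Riesz transforms]{Sharp bounds for Riesz transforms associated with Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laguerre function expansion; Riesz transform; dimension-free estimate; heat kernel}

\begin{document}

\begin{abstract}
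Bui proved that the Riesz transform for Laguerre expansions of Hermite type is a Calder\'on--Zygmund operator for every $\nu\in[-1/2,\infty)^n$. We prove this with constants independent of $\nu$ and with optimal H\"older exponents. We then find the exact order in $n$ of the $L^p$ norm of the vector Riesz transform (the weak type norm if $p=1$) for $\nu=(\alpha,\dots,\alpha)$, for all $\alpha>-1$ and all $1\le p<\infty$. Unless $p=2$ or $\alpha=-1/2$, there is a transition at $\alpha=|1/p-1/2|$. Above this value the norms are bounded. Below it they grow exponentially or are infinite. At this value they are bounded if $p<2$ and of order $\log n$ if $p>2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\R^n_+=(0,\infty)^n$ and $\nu\in(-1,\infty)^n$. The Laguerre functions
\[
\varphi^\nu_{\mathbf k}(x)=\prod_{j=1}^n\Big(\frac{2\,k_j!}{\Gamma(k_j+\nu_j+1)}\Big)^{1/2}L^{\nu_j}_{k_j}(x_j^2)\,x_j^{\nu_j+1/2}e^{-x_j^2/2},\qquad \mathbf k\in\mathbb N^n,
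\]
form an orthonormal basis of $L^2(\R^n_+)$. They are eigenfunctions of
\[
-\Delta+|x|^2+\sum_{j=1}^n\frac{\nu_j^2-1/4}{x_j^2}
\]
with eigenvalues $\sum_j(4k_j+2\nu_j+2)$. Let $\cL_\nu$ be the self-adjoint operator with this spectral decomposition. Its Riesz transform is the vector $R_\nu=(R^1_\nu,\dots,R^n_\nu)$, where
\[
R^j_\nu=\delta_j\cL_\nu^{-1/2},\qquad \delta_j=\partial_j+x_j-\frac{\nu_j+1/2}{x_j}.
\]
The relation
\begin{equation}\label{ladder}
\delta_j\varphi^\nu_{\mathbf k}=-2\sqrt{k_j}\,\varphi^{\nu+e_j}_{\mathbf k-e_j}
\end{equation}
shows that $\|R_\nu f\|_2\le\|f\|_2$. Vectors are always measured by their Euclidean length.

Nowak and Stempak \cite{NS1} proved that $R_\nu$ is a Calder\'on--Zygmund operator if every $\nu_j$ lies in $\{-1/2\}\cup[1/2,\infty)$. Bui filled the gap. Put $\cJ_\nu=\{j:\nu_j>-1/2\}$ and $\nu_{\min}=\min_{j\in\cJ_\nu}\nu_j$, with $\min\emptyset=\infty$.

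\medskip
\noindent\textbf{Theorem A} (\cite[Theorem 1.1]{B1}). \emph{For each $\nu\in[-1/2,\infty)^n$, $R_\nu$ is a Calder\'on--Zygmund operator with H\"older exponent $\min\{1,\nu_{\min}+1/2\}$.}
\medskip

Higher order transforms were treated later in \cite{BD}, and weighted estimates for $\nu\in(-1,\infty)^n$ in \cite{B2,B3}. These results leave open how the constants depend on $\nu$ and $n$. Our first theorem removes the dependence on $\nu$ from Theorem A.

\begin{thm}\label{thm-CZ}
Let $\nu\in[-1/2,\infty)^n$. Put $\gamma_j=\min\{1,\nu_j+1/2\}$ for $j\in\cJ_\nu$ and $\gamma_j=1$ otherwise. There is $C_n$, depending only on $n$, such that $|R_\nu(x,y)|\le C_n|x-y|^{-n}$ and
\[
|R_\nu(x,y)-R_\nu(x,y')|+|R_\nu(y,x)-R_\nu(y',x)|\le\frac{C_n}{|x-y|^n}\sum_{j=1}^n\Big(\frac{|y_j-y_j'|}{|x-y|}\Big)^{\gamma_j}
\]
for $|y-y'|\le|x-y|/2$. No exponent $\gamma_j<1$ can be increased, and the size estimate fails if some $\nu_j<-1/2$.
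\end{thm}

Bounds uniform in the parameter were obtained in \cite{CR} for a related one-dimensional Laguerre transform.

Our main subject is the dependence on $n$. For $1<p<\infty$ let $N_p(\nu)$ be the norm of $R_\nu:L^p\to L^p(\ell^2_n)$, and let $N_1(\nu)$ be the norm of $R_\nu:L^1\to L^{1,\infty}(\ell^2_n)$. We write $N_p(n,\alpha)$ when $\nu=(\alpha,\dots,\alpha)$.

Stempak and Wr\'obel \cite{SW} proved dimension-free $L^p$ estimates in ranges of $\nu$ depending on $p$. Wr\'obel \cite{W}, building on \cite{DV}, bounded $N_p(\nu)$ independently of $n$ for $1<p<\infty$ when the $\nu_j$ exceed $1/2$ by a fixed margin. The obstacle method of Ouyang, Spector and Stockdale \cite{OSS}, extended in \cite{CJLL,Ou,BHV}, gives dimension-free weak type bounds for $L^1$-contractive semigroups. Here it applies in the range of \cite{NS1}; see \cite{NS2}. In the gap covered by Theorem A the potential is unbounded below, and we know of no earlier result on the growth of $N_p$.

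Set
\[
\alpha_p=\Big|\frac1p-\frac12\Big|,
\]
and let $m_p(\alpha)$ be the norm on $L^p(0,\infty)$ of the Bessel heat operator $T$, whose kernel is
\[
k^\alpha(x,y)=\tfrac12\sqrt{xy}\,e^{-(x^2+y^2)/4}I_\alpha(xy/2).
\]

\begin{thm}\label{thm-main}
Let $\alpha>-1$ and $1\le p<\infty$. The following hold for all $n\ge2$, with constants depending only on $p$ and $\alpha$.
\begin{enumerate}[{\rm(i)}]
\item $N_p(n,\alpha)\sim1$ if $p=2$, or $\alpha=-1/2$, or $\alpha>\alpha_p$, or $\alpha=\alpha_p$ and $p<2$.
\item $N_p(n,\alpha)\sim\log n$ if $\alpha=\alpha_p$ and $p>2$.
\item If $p\ne2$, $\alpha\ne-1/2$ and $\alpha_p-1<\alpha<\alpha_p$, then $1<m_p(\alpha)<\infty$ and
\[
N_p(n,\alpha)\sim\begin{cases}m_p(\alpha)^n,&p>1,\\ n^{-1/2}\,m_1(\alpha)^n,&p=1.\end{cases}
\]
\item $N_p(n,\alpha)=\infty$ if $\alpha\ne-1/2$ and $\alpha\le\alpha_p-1$.
\end{enumerate}
\end{thm}

The four cases cover all pairs $(p,\alpha)$. In particular, the weak type constant grows exponentially throughout the gap $|\alpha|<1/2$. Items (i) and (ii) come from an estimate for arbitrary multi-indices.

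\begin{thm}\label{thm-free}
Let $1\le p<\infty$, $\nu\in[-1/2,\infty)^n$ and $\nu_{\min}\ge\alpha_p$. If $p\le2$, then $N_p(\nu)\le C_p$. If $p>2$, then
\[
N_p(\nu)\le C_p\Lambda,\qquad \Lambda:=\min\big\{\log(2n),\ 1+(\nu_{\min}-\alpha_p)^{-1/2}\big\},
\]
and $N_p(\nu)\ge c_p\Lambda$ when all $\nu_j$ are equal. The constants depend only on $p$.
\end{thm}

The case $p=1$ of Theorem \ref{thm-free} is a direct application of the obstacle method, and we do not claim it as new. Theorems \ref{thm-main} and \ref{thm-free} immediately identify all parameter sets with dimension-free bounds.

\begin{cor}
Let $1\le p<\infty$, $p\neq2$, $\emptyset\ne S\subset(-1,\infty)$ and $s_*=\inf(S\setminus\{-1/2\})$. Then $\sup_n\sup_{\nu\in S^n}N_p(\nu)<\infty$ if and only if $s_*\ge\alpha_p$ (for $p<2$) or $s_*>\alpha_p$ (for $p>2$).
\end{cor}

The number $\alpha_p$ is the familiar threshold for $L^p$-accretivity with a Hardy potential; compare \cite{LSV}. Poggio \cite{Po} proved a related bilinear embedding for subcritical negative potentials. Our proof of Theorem \ref{thm-free} uses the duality formula of \cite{W}, Stein's square function argument \cite{St}, and a truncation of the mixed term in the Nazarov--Treil Bellman function \cite{NT}. The logarithm comes from a critical Hardy inequality. Theorem \ref{thm-main}(iii) rests on a stability estimate for the extremals of $T$.

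Section 2 collects the background, and Section 3 contains the kernel estimates and the proof of Theorem \ref{thm-CZ}. Theorem \ref{thm-free} is proved in Section 4 and Theorem \ref{thm-main} in Section 5.

We write $q=p/(p-1)$, $a=\alpha+1/2$ and $a_j=\nu_j+1/2$. Kernels are identified with their integral operators. For a kernel $K$ on $\R^n_+$ we put $K_s(x,y)=s^{-n/2}K(x/\sqrt s,y/\sqrt s)$. We fix a smooth even function $\eta$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

\section{Preliminaries}

\subsection{Heat kernels}
Let $h_\alpha(z)=\sqrt{2\pi z}\,e^{-z}I_\alpha(z)$. The power series and the asymptotic expansion of $I_\alpha$ (see \cite{L}) show that, locally uniformly in $\alpha>-1$,
\begin{equation}\label{h}
\begin{gathered}
z^{-a}h_\alpha(z)\text{ is smooth and positive on }[0,\infty),\\
\partial_z^i(h_\alpha-1)=O(z^{-1-i})\quad\text{as } z\to\infty.
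\end{gathered}
\end{equation}
Moreover $\tilde h_\alpha:=h_\alpha'-ah_\alpha/z=h_{\alpha+1}-h_\alpha$. Put $\mathfrak d=\partial_x-a/x$ and $b^\alpha=\mathfrak dk^\alpha$. With $z=xy/2$,
\begin{equation}\label{kb}
k^\alpha=\frac{e^{-(x-y)^2/4}}{\sqrt{4\pi}}h_\alpha(z),\qquad
b^\alpha=\frac{e^{-(x-y)^2/4}}{2\sqrt{4\pi}}\big[(y-x)h_\alpha(z)+y\tilde h_\alpha(z)\big].
\end{equation}
The kernels $k^\alpha_s$ form the heat semigroup $T_s$ of $B=-\partial_x^2+a(a-1)x^{-2}$, and $T=T_1$. For $a=0$ and $a=1$ these are the Neumann and Dirichlet heat semigroups.

The kernel of $e^{-t\cL_\nu}$ is $p^\nu_t(x,y)=\prod_jp_t^{\nu_j}(x_j,y_j)$. With $s=\frac12\sinh2t$, Mehler's formula (see \cite{NS1}) gives
\begin{equation}\label{mehler}
\begin{aligned}
p^\alpha_t(x,y)&=e^{-(x^2+y^2)\tanh(t)/2}\,k^\alpha_s(x,y),\\
\sqrt s\,\delta p^\alpha_t(x,y)&=e^{-(x^2+y^2)\tanh(t)/2}\big[b^\alpha_s(x,y)+e^{-t}\sqrt{\tanh t}\;x\,k^\alpha_s(x,y)\big].
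\end{aligned}
\end{equation}
Since $\sinh 2t\le2t\cosh2t$, we can write
\begin{equation}\label{riesz}
R^j_\nu=\frac1{\sqrt\pi}\int_0^\infty\delta_jp^\nu_t\,\frac{dt}{\sqrt t}=\frac1{\sqrt\pi}\int_0^\infty\sqrt s\,\delta_jp^\nu_t\;\varrho(s)\frac{ds}s,
\end{equation}
where $0<\varrho\le1$ and $\varrho(0+)=1$. Finally, $I_{\alpha+1}\le I_\alpha$ for $\alpha\ge-1/2$ by \cite{So}, so
\begin{equation}\label{dom}
0<p_t^{\alpha+1}\le p_t^\alpha\qquad(\alpha\ge-1/2).
\end{equation}

\subsection{Contraction semigroups}
We shall use the following known results.

\begin{lem}\label{lem-known}
Let $e^{-tA}$ be a strongly continuous semigroup of positive contractions on $L^r$ of a $\sigma$-finite measure space, with $A$ injective, and let $P_t=e^{-t\sqrt A}$.
\begin{enumerate}[{\rm(a)}]
\item If $1<r<\infty$, then, with $C_r$ depending only on $r$,
\[
\Big\|\sup_{t>0}|P_tf|\Big\|_r+\Big\|\Big(\int_0^\infty|\partial_tP_tf|^2\,t\,dt\Big)^{1/2}\Big\|_r\le C_r\|f\|_r.
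\]
\item Suppose the hypothesis holds consistently for $r=1,2$. Let $D$ be a linear map from the $L^2$-domain of $\sqrt A$ to Hilbert space valued functions, with $\|Dv\|_2\le\|\sqrt Av\|_2$ and $Dv=0$ a.e.\ on $\{v=0\}$. Then $\|DA^{-1/2}f\|_{1,\infty}\le2\|f\|_1$.
\end{enumerate}
\end{lem}

The maximal estimate follows from Akcoglu's theorem \cite{Ak}, as $P_t$ is an average of ergodic means of $e^{-tA}$. The square function estimate follows from the bounded $H^\infty$ calculus of $A$ on sectors of angle greater than $\pi/2$; see \cite[Theorem 10.7.12 and Section 10.4]{HNVW}. Its constant depends only on $r$ because the hypothesis is preserved by countable $\ell^r$-sums. Part (b) is in \cite[Section 3.2]{BHV}.

Let $\cP_\nu$ be the real span of the $\varphi^\nu_{\mathbf k}$. It consists of the products of $\varphi_0^\nu$ with polynomials in $x_1^2,\dots,x_n^2$. Polynomials are dense in every $L^r$, $r<\infty$, of a measure with an exponential moment (see \cite[Lemma 1]{W}). Hence $\cP_\nu$ is dense in real $L^r(\R^n_+)$ when $\nu\in[-1/2,\infty)^n$.

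\begin{lem}\label{lem-contr}
If $\nu\in[-1/2,\infty)^n$ and $\nu_{\min}\ge\alpha_p$, then $e^{-t\cL_\nu}$ is contractive on $L^p$ and on $L^q$.
\end{lem}

\begin{proof}
By \eqref{mehler} it suffices to show $m_p(\alpha)\le1$ for $\alpha=\nu_j$. This is clear if $a=0$. Otherwise $\beta=1/p$ and $\beta=1/q$ both lie in $[1-a,a]$. Termwise integration and Kummer's transformation give
\[
Tx^\beta=\frac{2^{\beta-a}\Gamma(\frac{a+\beta+1}2)}{\Gamma(a+\frac12)}\,x^a\,{}_1F_1\Big(c;a+\frac12;-\frac{x^2}4\Big),\qquad c=\frac{a-\beta}2 .
\]
This equals $x^\beta$ if $c=0$. If $c>0$, Euler's integral gives
\[
x^{-\beta}Tx^\beta=\frac{(x^2/4)^c}{\Gamma(c)}\int_0^1e^{-x^2u/4}u^{c-1}(1-u)^{(a+\beta-1)/2}du\le1 .
\]
Schur's test finishes the proof.
\end{proof}

\begin{lem}\label{lem-one}
$N_p(\nu)\ge1$ for all $p$ and $\nu$.
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(\R^n_+)$ and $f_\lambda=e^{i\lambda x_1}f$. Then $\|(\cL_\nu-\lambda^2)f_\lambda\|_2=O(\lambda)$, so $\|(\cL_\nu^{1/2}-\lambda)f_\lambda\|_2=O(1)$. Hence $R^1_\nu f_\lambda=\lambda^{-1}\delta_1f_\lambda+o(1)=if_\lambda+o(1)$ in $L^2$ as $\lambda\to\infty$. Apply Fatou's lemma, taking $f$ close to an indicator function if $p=1$.
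\end{proof}

\section{Some kernel estimates}

With $z=xy/2$, we shall repeatedly use
\begin{equation}\label{xy}
1+x+y\ls(1+|x-y|)(1+z)^{1/2}.
\end{equation}

\subsection{Estimates uniform in the parameter}

\begin{lem}\label{lem-unif}
Let $a\ge0$. Put $\gamma=\min\{1,a\}$ if $a>0$ and $\gamma=1$ if $a=0$. For $V\in\{k^\alpha,b^\alpha\}$ we have, with an absolute constant,
\[
|V|+\frac{|\partial_xV|}{1+\gamma x^{\gamma-1}}+\frac{|\partial_yV|}{1+\gamma y^{\gamma-1}}\le Ce^{-(x-y)^2/8}.
\]
\end{lem}

\begin{proof}
We claim that, uniformly in $a$,
\begin{equation}\label{hunif}
h_\alpha+(1+z)^{1/2}|\tilde h_\alpha|\ls1,\qquad|h_\alpha'|+|\tilde h_\alpha'|\ls\frac{1+\gamma z^{\gamma-1}}{1+z}.
\end{equation}
For $a\le4$ this follows from \eqref{h}, which gives $|h_\alpha'|\ls az^{a-1}+z^a$ for $z\le1$. For $a\ge4$ we use Poisson's integral in the form
\[
h_\alpha(z)=\frac1{\Gamma(a)}\int_0^\infty e^{-u}u^{a-1}\Big(1-\frac u{2z}\Big)_+^{a-1}du .
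\]
For $i\le2$ we have $|(v\partial_v)^i(1-v)_+^{a-1}|\ls(1+av)^2e^{-av/4}\ls e^{-av/8}$. By Bernoulli's inequality,
\[
|(z\partial_z)^ih_\alpha|\ls\Big(1+\frac a{16z}\Big)^{-a}\le\Big(1+\frac{a^2}{32z}\Big)^{-2}\ls\frac{z^2}{(z+a^2)^2}.
\]
Since $\tilde h_\alpha=h_\alpha'-ah_\alpha/z$, this gives \eqref{hunif}.

By \eqref{kb}, $V$ and its derivatives are sums of terms made of $e^{-(x-y)^2/4}$, a polynomial in $x-y$ and one further factor. This factor is $h_\alpha$, $\tilde h_\alpha$ or $y\tilde h_\alpha$; or $yh_\alpha'$ or $y^2\tilde h_\alpha'$ in $\partial_xV$; or $xh_\alpha'$ or $z\tilde h_\alpha'$ in $\partial_yV$. Now apply \eqref{hunif} and \eqref{xy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CZ}]
The functions $Q=e^{-(|x|^2+|y|^2)\tanh(t)/2}$ and $\sqrt{\tanh t}\,x_jQ$ are bounded, and their gradients are $O((|x|+|y|)^{-1})=O(|x-y|^{-1})$. Thus \eqref{mehler}, \eqref{riesz} and Lemma \ref{lem-unif} give the size estimate and
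\[
|\partial_{y_j}R_\nu(x,y)|\le\frac{C_n}{|x-y|^n}\Big(\frac1{|x-y|}+\frac{\gamma_jy_j^{\gamma_j-1}}{|x-y|^{\gamma_j}}\Big),
\]
together with the analogous bound for $\partial_{x_j}$. Integrate along the segment from $y$ to $y'$ and use $|y_j^{\gamma_j}-(y_j')^{\gamma_j}|\le|y_j-y_j'|^{\gamma_j}$.

For the last assertions, \eqref{kb} and \eqref{mehler} give $2s\,\delta p_t^\alpha=yp_t^{\alpha+1}-e^{-2t}xp_t^\alpha$. By \eqref{h} and dominated convergence, $y_j^{-a_j}R^j_\nu(x,y)$ has a finite, strictly negative limit as $y_j\to0$ with the other variables fixed. Both assertions follow.
\end{proof}

\subsection{Comparison with the Dirichlet kernel}
Let $-1<\alpha\le1/2$. We drop the superscript $\alpha$ and mark objects with parameter $1/2$ by $\circ$. Put $\varpi(x)=x/(1+x)$ and
\[
W(x,y)=\varpi(x)^a\varpi(y)^ae^{-(x-y)^2/8},\qquad E(x,y)=\frac{W(x,y)}{1+x+y}.
\]

\begin{lem}\label{lem-comp}
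Locally uniformly in $\alpha$, and for every $i\in\mathbb N$,
\begin{enumerate}[{\rm(a)}]
\item $(1+|x-y|)^ik\ls W$ and $|b|+\varpi(x)|\partial_xk|\ls(1+|x-y|)k$;
\item $|k-k^\circ|+|b-b^\circ|\ls E$;
\item $|s^i\partial_s^ik_s|\ls(1+|x-y|^2/s)^ik_s$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{h}, $h_\alpha\sim\min\{1,z\}^a$, $|(z\partial_z)^ih_\alpha|\ls h_\alpha$, and $|h_\beta-h_\alpha|\ls h_\alpha/(1+z)$ for $\alpha\le\beta\le3/2$. Also
\[
\varpi(x)\varpi(y)\le\min\{1,xy\}\ls(1+|x-y|)\varpi(x)\varpi(y).
\]
Insert these bounds and \eqref{xy} into \eqref{kb}, and note that $\partial_xk=b+ak/x$.
\end{proof}

\section{Dimension-free and logarithmic bounds}

In this section $\nu\in[-1/2,\infty)^n$, $\nu_{\min}\ge\alpha_p$, and implicit constants depend only on $p$. Thus $a_j\ge\max\{1/p,1/q\}$ for $j\in\cJ_\nu$.

For $p=1$, Theorem \ref{thm-free} follows from Lemmas \ref{lem-contr} and \ref{lem-known}(b) with $D=\delta$, since the domain of $\cL_\nu^{1/2}$ lies in $H^1_{\rm loc}$. The case $p=2$ is clear. So let $p\ne1,2$. For the upper bounds it suffices to consider real functions.

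\subsection{Energy estimates}
Let $P_t=e^{-t\sqrt{\cL_\nu}}$ and $d\sigma=t\,dx\,dt$ on $\R^n_+\times(0,\infty)$. For $j\in\cJ_\nu$ put
\[
\kappa_j=(a_j-1/p)(a_j-1/q)\ge0 .
\]

\begin{lem}\label{lem-energy}
Let $r\in\{p,q\}$, $f\in\cP_\nu$, $\|f\|_r=1$ and $U=P_tf$. Put $D_j=\partial_j-1/(rx_j)$ for $j\in\cJ_\nu$ and $D_j=\partial_j$ otherwise. Then
\begin{equation}\label{en1}
\int\Big[|U|^{r-2}\Big(U_t^2+\sum_j(D_jU)^2\Big)+\Big(|x|^2+\sum_{j\in\cJ_\nu}\frac{\kappa_j}{x_j^2}\Big)|U|^r\Big]d\sigma\ls1 .
\end{equation}
If $r<2$, then also
\begin{equation}\label{en2}
\int|U|^{r-2}\big(U_t^2+|\delta U|^2\big)\,d\sigma\ls1 .
\end{equation}
\end{lem}

\begin{proof}
From $|f|^r=\int_0^\infty t\,\partial_t^2|U|^r\,dt$ and $U_{tt}=\cL_\nu U$ we get
\[
\frac1r=\int\big[(r-1)|U|^{r-2}U_t^2+U|U|^{r-2}\cL_\nu U\big]d\sigma .
\]
We treat the last term one variable at a time. In one variable, put $Y=|U|^r$ and $\mathcal V=x^2+a(a-1)x^{-2}$. For any smooth function $c$,
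\begin{align*}
(-U''+\mathcal VU)U|U|^{r-2}={}&(r-1)|U|^{r-2}(U'+cU)^2-\tfrac1r\big(Y'+2(r-1)cY\big)'\\
&+\big[\mathcal V+\tfrac{2(r-1)}rc'-(r-1)c^2\big]Y
\end{align*}
almost everywhere. As $U$ is real analytic, $Y'$ is locally absolutely continuous.

For \eqref{en1} take $c=0$ if $a=0$, and $c=-1/(rx)$ otherwise. The square bracket is then $x^2$ or $x^2+\kappa_jx^{-2}$, respectively. For \eqref{en2} take $c=x-a/x$. The bracket becomes
\[
(2-r)\big(x^2+a(a-1/r)x^{-2}\big)+2(r-1)(a+1/r)\ge0 .
\]
On integration, the total derivative contributes the limit of $\frac1r(Y'+2(r-1)cY)$ at $0$. Since $x^{-a}U$ is smooth and even, this limit is zero if $a=0$ or $ar>1$. In the remaining case $ar=1$ we have $r<2$, and the limit is $r^{-2}(2-r)\lim Y/x\ge0$.
\end{proof}

Let $f\in\cP_\nu$ and $\bg=(g_j)$ with $g_j\in\cP_{\nu+e_j}$ and $\|f\|_p=\|\bg\|_q=1$. Put $A_j=\cL_{\nu+e_j}+2$, $u=P_tf$ and $\bv=(e^{-t\sqrt{A_j}}g_j)_j$. By \eqref{ladder}, $\delta_j$ maps each eigenspace of $\cL_\nu$ into the eigenspace of $A_j$ with the same eigenvalue. Testing on eigenfunctions gives, as in \cite{W},
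\begin{equation}\label{dual}
\langle R_\nu f,\bg\rangle=-4\int\delta u\cdot\bv_t\,d\sigma .
\end{equation}

\subsection{The case $1<p<2$}
We use a symmetrization in the spirit of \cite{NS3}. Give $\{\pm1\}^n$ the uniform probability measure, and consider on $\R^n_+\times\{\pm1\}^n$ the semigroup with kernel
\[
\prod_{j=1}^n\big(p_t^{\nu_j}(x_j,y_j)+\epsilon_j\epsilon_j'e^{-2t}p_t^{\nu_j+1}(x_j,y_j)\big).
\]
It is positive by \eqref{dom}. Its average in $\epsilon$, or in $\epsilon'$, is $p_t^\nu(x,y)$. Hence it is contractive on $L^q$, by Minkowski's inequality and Lemma \ref{lem-contr}. It maps $\sum\epsilon_jg_j$ to $\sum\epsilon_je^{-tA_j}g_j$. Lemma \ref{lem-known}(a) and Khintchine's inequality therefore give
\[
\Big\|\Big(\int_0^\infty|\bv_t|^2\,t\,dt\Big)^{1/2}\Big\|_q\ls1 .
\]
By \eqref{dual}, \eqref{en2}, H\"older's inequality and the maximal estimate,
\[
|\langle R_\nu f,\bg\rangle|^2\le16\int|u|^{p-2}|\delta u|^2d\sigma\int\sup_t|u|^{2-p}\,|\bv_t|^2d\sigma\ls1 .
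\]

\subsection{The upper bound for $p>2$}
By \eqref{dom}, $|(e^{-tA_j}g_j)_j|\le e^{-t\cL_\nu}|\bg|$. Hence $|\bv|\le P_t|\bg|$, and $\bigoplus_je^{-tA_j}$ is contractive on $L^q(\ell^2_n)$. Contractivity implies $\int|\bv|^{q-2}\bv\cdot\bv_{tt}\,dx\ge0$. Since
\[
\partial_t^2|\bv|^q\ge q(q-1)|\bv|^{q-2}|\bv_t|^2+q|\bv|^{q-2}\bv\cdot\bv_{tt},
\]
we obtain $\int|\bv|^{q-2}|\bv_t|^2d\sigma\ls1$. By \eqref{dual} and the Cauchy--Schwarz inequality, it remains to prove
\begin{equation}\label{goal}
\int|\delta u|^2w^{2-q}d\sigma\ls\Lambda^2,\qquad w=P_tg,
\end{equation}
for $g\ge0$ with $\|g\|_q=1$.

We may assume that $g\in\cP_\nu$ and $g\ge c\varphi_0^\nu$ for some $c>0$. To see this, approximate $(g/\varphi_0^\nu)^{1/2}$ in $L^{2q}((\varphi_0^\nu)^qdx)$ by polynomials in the $x_j^2$, square them, add small constants, and use Fatou's lemma. Put
\[
\Omega=|x|^2+\sum_ja_j^2x_j^{-2},\qquad Z=\int\Omega\,\big(|u|^p+u^2w^{2-q}\big)d\sigma .
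\]
With $\nabla=\nabla_{x,t}$ we have $|\delta u|^2\le2|\nabla u|^2+2\Omega u^2$. So \eqref{goal} follows from the next two lemmas.

\begin{lem}
$Z\ls\Lambda^2$.
\end{lem}

\begin{proof}
We have $u^2w^{2-q}\le|u|^p+w^q$ and $a_j^2/\kappa_j\ls1+(\nu_j-\alpha_p)^{-1}$. Thus \eqref{en1} gives $Z\ls1+(\nu_{\min}-\alpha_p)^{-1}$. It also shows that $|x|^2$ and the indices with $a_j>1$ together contribute $O(1)$ to $Z$.

For the logarithmic bound, fix $j$ with $1/q\le a_j\le1$. Let $(U,r)$ be $(u,p)$ or $(w,q)$. Put $\ep=(2n)^{-p/(p-2)}$ and $\ell=\log(1/\ep)$. We distinguish three regions.

\smallskip
\textbf{Case 1: $x_j>t/\ep$.} Integrating first in $t$ and using Lemma \ref{lem-known}(a),
\[
\int_{x_j>t/\ep}|U|^rx_j^{-2}d\sigma\le\ep^2\big\|\sup_t|U|\big\|_r^r\ls\ep^2 .
\]

\textbf{Case 2: $\ep t\le x_j\le t/\ep$.} Apply the elementary inequality
\[
\int_{-\ell}^{\ell}H^2d\xi\ls\ell^2\int_\R (H')^2d\xi+\ell\int_\ell^{\ell+1}H^2d\xi
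\]
to $H=|U|^{r/2}x_j^{-1/2}$, in the variable $\xi=\log(x_j/t)$. With Case 1 this gives
\[
\int_{\ep t\le x_j\le t/\ep}|U|^rx_j^{-2}d\sigma\ls\ell^2\int|U|^{r-2}(D_jU)^2d\sigma+\ell\ep^2 .
\]

\textbf{Case 3: $x_j<\ep t$.} Let $F_U(x_j,t)$ be the $L^r$ norm of $U$ in the other $n-1$ space variables, and let $M_U$ be the Hardy--Littlewood maximal function of $F_U(\cdot,0)$. By \eqref{mehler} and Lemma \ref{lem-comp}(a), for $x_j<t$ and $t'>0$,
\[
\int_0^\infty p_{t'}^{\nu_j}(x_j,y)F_U(y,0)\,dy\ls\Big(\frac{x_j}{\sqrt{t'}}\Big)^{1/q}\Big(1+\frac t{\sqrt{t'}}\Big)M_U(t).
\]
Subordination and contractivity in the other variables yield $F_U(x_j,t)\ls(x_j/t)^{1/q}M_U(t)$. By H\"older's inequality and the maximal theorem,
\begin{align*}
\int_{x_j<\ep t}\frac{|u|^p+u^2w^{2-q}}{x_j^2}\,d\sigma&\ls\int_0^\infty\big(\ep^{p-2}M_u^p+\ep^{2-4/p}M_u^2M_w^{2-q}\big)dt\\
&\ls\ep^{2-4/p}.
\end{align*}

Summing over $j$ and using \eqref{en1}, we get $Z\ls\ell^2+n\ell\ep^2+n\ep^{2-4/p}\ls\log^2(2n)$.
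\end{proof}

\begin{lem}
$\int|\nabla u|^2w^{2-q}d\sigma\ls1+Z$.
\end{lem}

\begin{proof}
Let $\Phi=\Psi(u,w)$, where $\Psi(u,w)=u^2w^{2-q}\eta(uw^{1-q})$. The function $\Psi$ is supported in $|u|\le2w^{q-1}$ and satisfies
\begin{gather*}
|\Psi_{uu}|\ls w^{2-q},\qquad|\Psi_{uw}|\ls|u|w^{1-q},\qquad|\Psi_{ww}|\ls u^2w^{-q},\\
|u\Psi_u|+|w\Psi_w|\ls u^2w^{2-q}.
\end{gather*}
Where $|u|\le w^{q-1}$ we have $\Psi_{uu}=2w^{2-q}$. Elsewhere $w^{2-q}\le|u|^{p-2}$. On the support of $\Psi$,
\[
u^2w^{-q}|\nabla w|^2\ls w^{q-2}(w_t^2+|\delta w|^2)+\Omega u^2w^{2-q}.
\]
Both $u$ and $w$ solve $\Delta_{x,t}U=\mathcal VU$, where the potential $\mathcal V$ of $\cL_\nu$ satisfies $|\mathcal V|\le\Omega$. The chain rule and Young's inequality now give
\[
w^{2-q}|\nabla u|^2\le\Delta_{x,t}\Phi+C\big[|u|^{p-2}|\nabla u|^2+w^{q-2}(w_t^2+|\delta w|^2)+\Omega u^2w^{2-q}\big].
\]
By Lemma \ref{lem-energy}, the bracket has integral $\ls1+Z$.

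Let $\chi_L(x)=\prod_j\eta(x_j/L)\prod_{j\in\cJ_\nu}(1-\eta(Lx_j))$. For $j\notin\cJ_\nu$, $\Phi$ is smooth and even in $x_j$. On the support of $\chi_L$, $\Phi$ and its first derivatives decay exponentially in $t$. Green's formula gives
\[
\int\chi_L\,\Delta_{x,t}\Phi\,d\sigma=\int\chi_L\Phi(x,0)\,dx+\int\Phi\,\Delta\chi_L\,d\sigma .
\]
The first term is at most $1$, by H\"older's inequality. The second tends to $0$ as $L\to\infty$ by dominated convergence, since $|\Delta\chi_L|\le C_n(1+\Omega)$ and $Z<\infty$. Fatou's lemma completes the proof.
\end{proof}

\subsection{The lower bound for $p>2$}
Let $\nu=(\alpha,\dots,\alpha)$ and $N=N_p(\nu)$. By Lemma \ref{lem-one} we may assume $n\ge2$ and $1/q\le a\le1$. Then $\kappa:=\kappa_j\sim\alpha-\alpha_p$.

Contractivity and the formula $\cL_\nu^{1/2}=(4\pi)^{-1/2}\int_0^\infty(I-e^{-t\cL_\nu})t^{-3/2}dt$ give $\|\cL_\nu^{1/2}F\|_p^2\ls\|F\|_p\|\cL_\nu F\|_p$ for $F\in C_c^\infty(\R^n_+)$. Hence $\|\delta F\|_p^2\ls N^2\|F\|_p\|\cL_\nu F\|_p$. Applying this to $F(\lambda\,\cdot)$ and letting $\lambda\to\infty$, we get
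\begin{equation}\label{moment}
\|(\mathfrak d_jF)_j\|_p^2\ls N^2\|F\|_p\Big\|\sum_jB_jF\Big\|_p ,
\end{equation}
where $\mathfrak d_j$ and $B_j$ act in $x_j$.

Take $F=f^{\otimes n}$ with $f(x)=x^{1/p}H(\log x)$ and $H(\xi)=H_0(\xi/\ell)$. Here $\ell=\frac18\log n$, and $H_0$ is a fixed smooth function, positive on $(0,1)$ and zero elsewhere. The coordinates are independent under the probability density $F^p/\|F\|_p^p$. Apply Jensen's inequality to $\sum_j(\mathfrak df/f)^2(x_j)$, and the Marcinkiewicz--Zygmund inequality to the centred part of $\sum_j(Bf/f)(x_j)$. Then \eqref{moment} yields
\[
n\int f^{p-2}(\mathfrak df)^2\ls N^2\Big(n\Big|\int f^{p-1}Bf\Big|+\sqrt n\,\|f\|_p^{p-1}\|Bf\|_p\Big).
\]
Now
\[
\mathfrak df=x^{1/p-1}\big((\tfrac1p-a)H+H'\big),\qquad Bf=x^{1/p-2}\big(\kappa H+(1-\tfrac2p)H'-H''\big).
\]
Since $\int H^{p-1}H'=0$, we have $\int f^{p-2}(\mathfrak df)^2\gtrsim\ell$ and $|\int f^{p-1}Bf|\ls\ell(\kappa+\ell^{-2})$. Also $\|Bf\|_p\ls1$ and $\|f\|_p^{p-1}\ls e^{2\ell}=n^{1/4}$. Therefore $1\ls N^2(\kappa+\ell^{-2})$, which gives $N\gtrsim\Lambda$. The proof of Theorem \ref{thm-free} is complete.

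\section{Exponential growth of the Riesz transforms}

Items (i) and (ii) of Theorem \ref{thm-main} follow from Theorem \ref{thm-free}, Lemma \ref{lem-one} and $N_2\le1$. Until the last subsection we assume the hypotheses of (iii), namely
\[
p\ne2,\qquad a\ne0,\qquad-\min\{1/p,1/q\}<a<\max\{1/p,1/q\}.
\]
Constants may depend on $p$ and $\alpha$, but not on $n$. We write $m=m_p(\alpha)$ and $N=N_p(n,\alpha)$.

\subsection{Extremals of the Bessel heat operator}
The kernel $W$ is bounded on $L^p$. This is clear for $a>0$, and for $a<0$ it follows from $x^a\in L^p(0,1)\cap L^q(0,1)$. Thus $m<\infty$. Since $a$ can be decreased slightly in this argument, there is $\ep_0>0$ such that
\begin{equation}\label{theta}
\frac{E(x,y)}{\theta(x)\theta(y)}\ \text{ is bounded on }L^p,\qquad\theta(x):=\min\{x,1/x\}^{\ep_0}.
\end{equation}
By Lemma \ref{lem-comp}(b), $T-T^\circ$ is therefore the norm limit of its restrictions to compact squares, and so it is compact. If $p>1$, normalized dilates of a fixed function tend weakly to zero. Hence
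\begin{equation}\label{strong}
T_s-T_s^\circ\to0\ \text{ strongly, as }s\to0\text{ and as }s\to\infty\qquad(p>1).
\end{equation}
Recall that $T_s^\circ$ is a contraction.

\begin{lem}\label{lem-ext}
We have $m>1$. Moreover:
\begin{enumerate}[{\rm(a)}]
\item If $p>1$, there are positive continuous functions $F,G$ with $\|F\|_p=\|G\|_q=1$, $TF=mG^{q-1}$ and $TG=mF^{p-1}$.
\item If $p=1$ and $\tau=T1$, there is $y_*>0$ with $\tau(y_*)=m$ and
\[
\tau(y)\le m\exp\big(-c\min\{1,\log^2(y/y_*)\}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $p=1$, so that $0<a<1$ and $m=\sup\tau$. By Lemma \ref{lem-comp}, $\tau(0+)=0$ and $\tau(\infty)=1$. The heat equation for $T_s1(y)=\tau(y/\sqrt s)$ reads
\[
(e^{y^2/4}\tau')'=-a(1-a)y^{-2}e^{y^2/4}\tau .
\]
So $e^{y^2/4}\tau'$ decreases strictly to $-\infty$. Thus $\tau$ increases to a nondegenerate maximum and then decreases to $1$. This proves $m>1$ and (b).

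Let $p>1$. As $T$ is symmetric, in proving $m>1$ we may assume $p<2$, so that $ap<1$. Let $f=x^ag$ with $g(x)=\ep\eta(x)+\eta(x/L)$, where $|\ep|<1/2$ and $L>2$. Then $Bf=-x^{-a}(x^{2a}g')'\in C_c^\infty(0,\infty)$, and
\[
\langle Bf,f^{p-1}\rangle=\ep\,a(p-2)\int_1^2\eta'(x)x^{ap-1}dx+O(\ep^2)+O(L^{ap-1}).
\]
This is negative for a small $\ep$ of suitable sign and a large $L$. Green's formula gives $T_sf=f-\int_0^sT_{s'}Bf\,ds'$; the boundary term at $0$ vanishes because $2a+1>0$. So $\langle T_sf,f^{p-1}\rangle>\|f\|_p^p$ for small $s$, and $m=\|T_s\|>1$.

For (a), choose a weakly convergent sequence of unit vectors $g_i\ge0$ in $L^q$ with $\|Tg_i\|_q\to m$. The unit vectors $f_i=(Tg_i/\|Tg_i\|_q)^{q-1}$ of $L^p$ satisfy $\|Tf_i\|_p\to m$. As $k(x,\cdot)\in L^p\cap L^q$, they converge pointwise and weakly to some $F$, and $Tf_i\to TF$ pointwise. The Brezis--Lieb lemma \cite{BL}, applied to $f_i$ and to $Tf_i$, and the compactness of $T-T^\circ$ give
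\[
m^p=\|TF\|_p^p+\lim\|T(f_i-F)\|_p^p\le m^p\|F\|_p^p+1-\|F\|_p^p .
\]
Since $m>1$, this forces $\|F\|_p=1$ and $\|TF\|_p=m$. Put $G=(TF/m)^{p-1}$. Equality in H\"older's inequality gives $TG=mF^{p-1}$.
\end{proof}

Let $\chi(x)=\int_0^x\theta(y)\,dy/y$, a bounded increasing function. The next lemma says that suitably centred exponential weights change the norm of $T$ only to second order.

\begin{lem}\label{lem-stab}
If $p>1$, let $\chi_1=\chi-\int\chi F^p$ and $\chi_2=\chi-\int\chi G^q$. If $p=1$, let $\chi_1=\chi-\chi(y_*)$ and $\chi_2=0$. For $0<\ep\le1$ and all choices of signs,
\[
\|e^{\pm\ep\chi_2}\,T\,e^{\pm\ep\chi_1}\|_{p\to p}\le m(1+C\ep^2).
\]
\end{lem}

\begin{proof}
For $p=1$ use Lemma \ref{lem-ext}(b) and $|\chi_1(y)|\ls\min\{1,|\log(y/y_*)|\}$.

Let $p>1$, and let $(X,Y)$ have the probability density $m^{-1}G(x)k(x,y)F(y)$. Its marginals are $G^q$ and $F^p$. We claim that square integrable random variables $U=U(Y)$ and $V=V(X)$ satisfy
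\begin{equation}\label{poinc}
\Var U+\Var V\ls d^2,\qquad d:=\|U-V\|_2 .
\end{equation}
By Lemma \ref{lem-comp}(b), $\|T1_{(M,\infty)}\|_{p\to p}\le1+C/M$. Fix $M$ so that this is at most $\vartheta m$ with $\vartheta<1$. If $U$ vanishes on $\{Y\le M\}$, then
\[
\E|U|^{2/p}|V|^{2/q}\le\vartheta\|U\|_2^{2/p}\|V\|_2^{2/q}.
\]
As $\lambda\mapsto\E|U|^{2\lambda}|V|^{2-2\lambda}$ is log-convex on $[0,1]$, we get $\E|UV|\le\vartheta^{1/2}\|U\|_2\|V\|_2$. Hence $\|U\|_2+\|V\|_2\ls\|U-V\|_2$ for such $U$.

For $1\le x\le2$ and $y\le M$ we have $k(x,y)\gtrsim y^a\gtrsim TG(y)$, so the joint density is $\gtrsim F(y)^p$ there. For general $U$ we can therefore find $x\in[1,2]$ with $\|(U-V(x))1_{Y\le M}\|_2\ls d$. Subtract the constant $V(x)$ from $U$ and $V$, and apply the previous estimate to $U1_{Y>M}$ and $V$. This proves \eqref{poinc}.

Now let $f,g\ge0$ be unit vectors of $L^p$ and $L^q$. Put $U=(f/F)^{p/2}(Y)$, $V=(g/G)^{q/2}(X)$ and $S=\pm\chi_1(Y)\pm\chi_2(X)$. Then $S$ is bounded and $\E S=0$. By \eqref{poinc},
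\[
|\E SU^2|=|\E S(U^2-(\E U)^2)|\ls d,
\]
and likewise $|\E SV^2|\ls d$. The refined Young inequality \cite{KM} states that
\[
U^{2/p}V^{2/q}\le U^2/p+V^2/q-\min\{1/p,1/q\}(U-V)^2 .
\]
Therefore
\begin{align*}
m^{-1}\langle T(e^{\pm\ep\chi_1}f),e^{\pm\ep\chi_2}g\rangle&=\E\,e^{\ep S}U^{2/p}V^{2/q}\\
&\le1+C\ep^2+C\ep d-cd^2\le1+C'\ep^2.\qedhere
\end{align*}
\end{proof}

\subsection{A positive majorant}
Write $V[l]=V(x_l,y_l)$ and $k^{(r)}=rk+(1-r)k^\circ$. On $\R^n_+$ define
\[
K=\frac1{\sqrt n}\sum_{i\ne j}\int_0^1W[i]\,E[j]\prod_{l\ne i,j}k^{(r)}[l]\,dr,\qquad\cK=\int_0^\infty K_s\,\frac{ds}s .
\]
Let $R$ and $R^\circ$ be the Riesz transforms with all parameters equal to $\alpha$ and to $1/2$, respectively.

\begin{prop}\label{prop-major}
We have $|Rf-R^\circ f|\ls\cK|f|$ and $\|\cK\|_{p\to p}\ls m^n$.
\end{prop}

\begin{proof}
Consider the one-dimensional kernels
\[
P=rp_t+(1-r)p_t^\circ,\qquad D=\sqrt s\,\big(r\delta p_t+(1-r)\delta^\circ p_t^\circ\big).
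\]
By \eqref{mehler}, Lemma \ref{lem-comp} and the convexity of $(D,P)\mapsto D^2/P$,
\[
P\le k^{(r)}_s,\qquad P+D^2/P\ls W_s,\qquad|\partial_rP|+|\partial_rD|\ls E_s .
\]
The vector $(D[i]\prod_{l\ne i}P[l])_i$ is the integrand in \eqref{riesz} for $R$ when $r=1$, and for $R^\circ$ when $r=0$. Its derivative in $r$ has length at most a constant times
\[
\sum_jE_s[j]\prod_{l\ne j}P[l]\,\Big(1+\sum_{i\ne j}\frac{D[i]^2}{P[i]^2}\Big)^{1/2}.
\]
The square root is at most $(n-1)^{-1/2}\sum_{i\ne j}(1+D[i]^2/P[i]^2)$. Integration in $r$ and $s$ proves the first assertion.

For the second, put $\Theta(x)=\sum_l\theta(x_l)$ and $\omega_i(x)=\exp(-n^{-1/2}|\sum_l\chi_i(x_l)|)$, $i=1,2$. Then
\[
\omega_i(x)^{-1}\le\sum_\pm\prod_le^{\pm\chi_i(x_l)/\sqrt n}.
\]
By Lemma \ref{lem-stab}, for large $n$ the norm of $e^{\pm\chi_2/\sqrt n}k^{(r)}e^{\pm\chi_1/\sqrt n}$ is at most
\[
rm(1+C/n)+(1-r)e^{C/\sqrt n}\le m(1+C/n)\big(1-c(1-r)\big).
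\]
So the $(n-2)$th power of this norm has integral $\ls m^n/n$ over $0<r<1$, a bound which is trivial for bounded $n$. Norms multiply under tensor products. Using \eqref{theta} and $\theta\le1$, we get for $f,g\ge0$
\begin{align*}
\langle Kf,g\rangle&\ls\frac{m^n}{\sqrt n}\sum_j\|\theta(x_j)^{1/p}\omega_1f\|_p\,\|\theta(x_j)^{1/q}\omega_2g\|_q\\
&\le\frac{m^n}{\sqrt n}\,\|\Theta^{1/p}\omega_1f\|_p\,\|\Theta^{1/q}\omega_2g\|_q .
\end{align*}
The same bound holds for $K_s$, with the weights evaluated at $x/\sqrt s$. Since $s\partial_s\sum_l\chi(x_l/\sqrt s)=-\frac12\Theta(x/\sqrt s)$,
\[
\int_0^\infty(\Theta\omega_1)(x/\sqrt s)\frac{ds}s\le2\int_\R e^{-|S|/\sqrt n}dS=4\sqrt n ,
\]
and likewise for $\omega_2$ if $p>1$. H\"older's inequality in $s$ gives $\langle\cK f,g\rangle\ls m^n\|f\|_p\|g\|_q$.
\end{proof}

\subsection{The case $p>1$}
By Theorem \ref{thm-free}, $\|R^\circ\|_{p\to p}\ls1$. So Proposition \ref{prop-major} gives $N\ls m^n$.

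For the lower bound, note that $\mathfrak dTF\not\equiv0$, because $x^a\notin L^p(0,\infty)$. Choose $\zeta\in C_c^\infty(0,\infty)$ with $|\zeta|\le G$ and $\psi(1)>0$, where
\[
\psi(s)=\langle b_sF,\zeta\rangle,\qquad\phi(s)=\langle T_sF,G\rangle .
\]
Let $f=F^{\otimes n}$ and $g_j=n^{-1/2}\zeta(x_j)\prod_{l\ne j}G(x_l)$, so that $\|f\|_p=1$ and $\|\bg\|_q\le1$. Test \eqref{riesz} on $\lambda^{n/p}f(\lambda\,\cdot)$ and $\lambda^{n/q}\bg(\lambda\,\cdot)$, replace $s$ by $s/\lambda^2$, and let $\lambda\to\infty$. By \eqref{mehler},
\begin{equation}\label{laplace}
N\ge\sqrt{n/\pi}\int_0^\infty\psi(s)\phi(s)^{n-1}\frac{ds}s .
\end{equation}
To justify the limit, note that the factors converging to $\phi$ are at most $m$. The factor converging to $\psi$ is $\ls\min\{s^{1/2},s^{-(a+1/p)/2}\}$, uniformly in $\lambda\ge1$. The first bound comes from moving $\delta$ onto $\zeta$, and the second from $\sqrt s\,|\delta p_t|\ls W_s$. The same bounds extend \eqref{riesz} from $L^2$ to these test functions, by truncation of $F$ and $G$.

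We have $0\le\phi\le m=\phi(1)$, and $\phi$ is $C^2$ by Lemma \ref{lem-comp}(c). So $\phi(s)\ge m-C(s-1)^2$ near $1$. By \eqref{strong}, $\limsup\phi\le1$ at $0$ and at $\infty$. If $\phi(s)=m$ for some $s\ne1$, then equality in H\"older's inequality gives $T_sF=T_1F$. The semigroup law then gives $\phi(1+i|s-1|)=m$ for every $i\in\mathbb N$, which is impossible.

Hence $\phi\le m-c$ outside a neighbourhood of $1$ on which $\psi\ge c$. The integral in \eqref{laplace} is thus at least $cm^n/\sqrt n-C(m-c)^n$. This proves $N\gtrsim m^n$ for large $n$, and Lemma \ref{lem-one} covers the remaining $n$.

\subsection{The case $p=1$}
Here $0<a<1$.

\smallskip
\noindent\textbf{Step 1: the upper bound.} By Theorem \ref{thm-free} and Proposition \ref{prop-major}, it suffices to show $\|\cK f\|_{1,\infty}\ls m^n/\sqrt n$ for $f\ge0$ with $\|f\|_1=1$. Let $\mu(x)$ be the $\lceil n/2\rceil$th smallest coordinate of $x$. Split $\cK=\cK'+\cK''$, where $\cK'$ is the part of the integral with $\mu(x)/\sqrt s\in[1/M,M]$.

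Let $\beta=1$ on $[1/M,M]$ and $\beta=m$ elsewhere. Fix $M$ so large that
\[
\int\beta(x)k^{(r)}(x,y)\,dx\le m^{5/4}\qquad\text{for all }y\text{ and }r.
\]
This is possible because $\tau(y)\le m^{1/4}$ for large $y$, while the functions $k(\cdot,y)$ have uniformly small tails for bounded $y$. If $\mu(x)\notin[1/M,M]$, then $1\le m^{-n/2}\prod_l\beta(x_l)$. Hence
\[
\int_{\mu(x)\notin[1/M,M]}K(x,y)\,dx\ls\sqrt n\,m^{3n/4}\,\Theta(y).
\]
Integration in $s$ gives $\|\cK''f\|_1\ls n^{3/2}m^{3n/4}\ls m^n/\sqrt n$.

For $i\in\mathbb Z$ let $X_i=\{2^i\le\mu<2^{i+1}\}$. Let $u_i$ be the integral of $K_sf\,ds/s$ over $2^i/M\le\sqrt s\le2^{i+1}M$. Then $\cK'f\le u_i$ on $X_i$, and $\sum_i\|u_i\|_1\ls\|\cK f\|_1\ls m^n$.

The vector field $\xi$ with components $\xi_l=x_l/(1+2^{-i}x_l)$ has $\dv\xi>0$ everywhere and $\dv\xi\ge n/18$ on $X_i$. We claim that
\begin{equation}\label{div}
\|\dv(u_i\xi)\|_1\ls\sqrt n\,\|u_i\|_1 .
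\end{equation}
Indeed, $u_i$ is a positive superposition of products $\Pi=\prod_lV^l_s(x_l,y_l)$ with $V^l\in\{W,E,k^{(r)}\}$ and $\sqrt s\sim2^i$. We have $\dv(\Pi\xi)=\Pi\sum_lS_l$, where $S_l=\partial_{x_l}(\xi_lV^l_s)/V^l_s$. Under the probability density $\Pi/\|\Pi\|_1$ the $S_l$ are independent with mean zero. Also $|S_l|\ls1+|x_l-y_l|/\sqrt s$, by Lemma \ref{lem-comp}(a) and direct differentiation of $W$ and $E$.

Each of $k,k^\circ,W,E$ is $\ls v(y)e^{-(x-y)^2/9}$ and has integral $\gtrsim v(y)$ in $x$, where $v$ is $\varpi^a$, $\varpi$, $\varpi^a$ and $\varpi^a/(1+y)$, respectively. So the $S_l$ have bounded variances, and \eqref{div} follows.

For $\lambda>0$ we have $\int\dv((u_i-\lambda)_+\xi)\,dx=0$. To see this, test against $\prod_l\eta(L^{-1}\log x_l)$, use $\xi_l\le x_l$, and let $L\to\infty$. Consequently
\[
\frac{n\lambda}{18}\,|X_i\cap\{u_i>\lambda\}|\le\lambda\int_{u_i>\lambda}\dv\xi=\int_{u_i>\lambda}\dv(u_i\xi)\ls\sqrt n\,\|u_i\|_1 .
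\]
Summing over $i$ gives $\lambda|\{\cK'f>\lambda\}|\ls m^n/\sqrt n$.

\smallskip
\noindent\textbf{Step 2: the lower bound.} By Lemma \ref{lem-one} we may take $n$ large. Approximating a point mass shows that $\|R(\cdot,y)\|_{1,\infty}\le N$ for every $y$. Take $y=(y_*,\dots,y_*)/\lambda$, rescale, and let $\lambda\to\infty$. Fatou's lemma gives $\|\mathcal R\|_{1,\infty}\le N$, where
\[
\mathcal R_j(x)=\frac1{\sqrt\pi}\int_0^\infty b_s(x_j,y_*)\prod_{l\ne j}k_s(x_l,y_*)\frac{ds}s .
\]
Let $\Pi(x)=\prod_lk(x_l,y_*)$, and let $\mathbb P$ be the probability measure $m^{-n}\Pi\,dx$. Choose $\zeta\in C_c((0,\infty)\setminus\{y_*\})$ with $|\zeta|\le1$ and $\psi(1)>0$, where now $\psi(s)=\int b_s(x,y_*)\zeta(x)\,dx$. Put $\phi(s)=\tau(y_*/\sqrt s)$ and
\[
H=\frac1{\sqrt n\,\Pi}\sum_j\zeta(x_j)\mathcal R_j=\int_0^\infty H^s\,\frac{ds}s ,
\]
with $H^s$ obtained by inserting the integrand of $\mathcal R_j$. Then $|H|\le|\mathcal R|/\Pi$ and
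\[
\E H^s=\sqrt{n/\pi}\;m^{-n}\psi(s)\phi(s)^{n-1}.
\]
The same expression bounds $\E|H^s|$ when $\psi$ is replaced by $\int|b_s(x,y_*)\zeta(x)|\,dx$, a function which is bounded and integrable against $ds/s$.

As in \eqref{laplace}, $\E H\ge4c_0$ for some $c_0>0$ and all large $n$. By Lemma \ref{lem-ext}(b), we can fix $L$ so that the part of $H$ with $|s-1|>L/\sqrt n$ has $L^1(\mathbb P)$ norm at most $c_0$ for large $n$. For $s$ near $1$, Lemma \ref{lem-comp}(c) gives
\[
\int\frac{k_s^2}{k}(x,y_*)\,dx=2\phi(s)-m+\int\frac{(k_s-k)^2}k(x,y_*)\,dx\le m+C(s-1)^2 .
\]
So $\|H^s\|_{L^2(\mathbb P)}\ls\sqrt n$ for $|s-1|\le L/\sqrt n$, and the corresponding part of $H$ is bounded in $L^2(\mathbb P)$. Therefore $4c_0\le2c_0+C\,\mathbb P(H>c_0)^{1/2}$, that is, $\mathbb P(H>c_0)\ge c_1>0$.

The variable $\log\Pi$ is a sum of $n$ independent, identically distributed variables of finite variance. By Chebyshev's inequality it lies in an interval of length $C\sqrt n$ with probability at least $1-c_1/2$. Hence there is $\lambda>0$ for which the set $X=\{H>c_0,\ \lambda\le\Pi\le2\lambda\}$ has probability $\gtrsim n^{-1/2}$. On $X$ we have $|\mathcal R|>c_0\lambda$, so
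\[
N\ge c_0\lambda|X|\ge\tfrac12c_0\,m^n\,\mathbb P(X)\gtrsim m^n/\sqrt n .
\]
This proves Theorem \ref{thm-main}(iii).

\subsection{The unbounded range}
Assume the hypotheses of (iv). Then $a<0$ and $a\le-\min\{1/p,1/q\}$. Suppose first that $p>1$ and $N<\infty$. Let $\cL'$ be the Laguerre operator in the variables $x_2,\dots,x_n$. By \eqref{ladder},
\[
\langle R^1(f_1\otimes f),\varphi_0^{\alpha+1}\otimes g\rangle=-2\langle f_1,\varphi_1^\alpha\rangle\,\langle(\cL'+2\alpha+6)^{-1/2}f,g\rangle
\]
for smooth compactly supported $f_1,f,g$. So $(\cL'+2\alpha+6)^{-1/2}$ is bounded on $L^p$. Its kernel is positive, and on the unit cube it is at least $c_n\prod_l(x_ly_l)^a$. This forces $x^a\in L^p(0,1)\cap L^q(0,1)$, a contradiction.

If $p=1$ and $N<\infty$, interpolation gives $N_r(n,\alpha)<\infty$ for all $1<r<2$. This contradicts the previous case when $r$ is close to $1$. The proof of Theorem \ref{thm-main} is complete.

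\end{document}
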